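# A short proof of the mean-field limit for the transient random walk Metropolis algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdain, Lelièvre and Miasojedow proved that the random walk Metropolis algorithm with a product target, started out of equilibrium, converges in high dimension to a McKean–Vlasov diffusion. We give a short, self-contained proof under weaker hypotheses. Bessel's inequality identifies the drift and covariance of all coordinates at once. Gronwall's lemma then compares the chain with decoupled equations driven by the chain's own normalised noise.

## 1. Introduction

### The theorem

Fix $l>0$ and $V:\mathbb R\to\mathbb R$. For $h\in\mathbb R$ and $x,y\in\mathbb R^n$, put
$$
f(h)=\min(1,e^{-h}),\qquad \Delta(x,y)=\sum_{i=1}^n\Big[V\Big(x^i+\frac{l\,y^i}{\sqrt n}\Big)-V(x^i)\Big].
$$
The random walk Metropolis chain in $\mathbb R^n$ is
$$
X_{k+1}=X_k+\frac l{\sqrt n}\,G_{k+1}1_{A_{k+1}},\qquad A_{k+1}=\{U_{k+1}\le f(\Delta(X_k,G_{k+1}))\}.
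$$
The $G_k$ are standard Gaussian vectors, the $U_k$ are uniform on $[0,1]$, and all these variables and $X_0$ are independent. Let $\mathcal F_k$ be generated by $X_0,G_1,U_1,\dots,G_k,U_k$. Let $(Y_t)_{t\ge0}$ be the linear interpolation of $Y_{k/n}=X_k$. We usually suppress the dependence on $n$.

A sequence of exchangeable $n$-tuples is *$\nu$-chaotic* if, for each fixed $J$, the law of the first $J$ entries converges weakly to $\nu^{\otimes J}$ as $n\to\infty$.

Let $\Phi$ be the standard normal distribution function. For $0<a<\infty$ and $b\in\mathbb R$, set
$$
\mathcal G(a,b)=l^2e^{l^2(a-b)/2}\,\Phi\Big(\frac{lb}{2\sqrt a}-l\sqrt a\Big),\qquad
\Gamma(a,b)=\mathcal G(a,b)+l^2\,\Phi\Big(-\frac{lb}{2\sqrt a}\Big).
$$
The boundary values are
$$
\mathcal G(0,b)=l^2e^{-l^2b/2}1_{b>0},\quad \Gamma(0,b)=l^2e^{-l^2b^+/2},\quad \mathcal G(\infty,b)=0,\quad \Gamma(\infty,b)=l^2/2 .
$$
The limit equation is
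$$
\begin{gathered}
\bar X_t=\xi+\int_0^t\Gamma^{1/2}(a_s,b_s)\,dB_s-\int_0^t\mathcal G(a_s,b_s)V'(\bar X_s)\,ds,\\
a_s=\mathbb E[V'(\bar X_s)^2],\qquad b_s=\mathbb E[V''(\bar X_s)],
\end{gathered}\tag{1}
$$
where $B$ is a Brownian motion independent of $\xi$, and $\xi$ has law $m$.

**Theorem.** *Let $V\in C^2(\mathbb R)$ with $V''$ bounded and Lipschitz. Suppose that the initial vectors $X_0$ are exchangeable and $m$-chaotic, and that the variables $V'(X_0^1)^2$, $n\ge1$, are uniformly integrable. Then:*

**(a)** *Equation (1) has a strong solution, and pathwise uniqueness and uniqueness in law hold.*

**(b)** *The processes $(Y^1,\dots,Y^n)$ are $P$-chaotic, where $P$ is the law of $\bar X$ on $C(\mathbb R_+,\mathbb R)$.*

**(c)** *Locally uniformly in $t$,*
$$
\mathbb E\,\big|\mathbb P(A_{\lfloor nt\rfloor+1}\mid\mathcal F_{\lfloor nt\rfloor})-l^{-2}\Gamma(a_t,b_t)\big|\to0 .
$$

### Previous results

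Roberts, Gelman and Gilks [7] proved the diffusion limit for a stationary start. Christensen, Roberts and Rosenthal [1] obtained a scaling limit for the transient phase with a Gaussian target.

Jourdain, Lelièvre and Miasojedow proved (a) and (b) in [3, Theorem 1], and (c) in [3, Proposition 1]. They assume that $V\in C^3$ with $V''$ and $V'''$ bounded, that $\int(V')^4\,dm<\infty$, and that $\sup_n\mathbb E[V'(X_0^1)^4]<\infty$. These assumptions imply ours.

Theirs is the only earlier proof I know. The later transient limit of Kuntz, Ottobre and Stuart [4] concerns a different class of targets, defined by a density with respect to a Gaussian measure on a Hilbert space. The recent simplified approach of Dobson, Sanz-Serna and Zygalakis [2] concerns acceptance rates and jump distances at stationarity.

### What is new

The contribution is the proof. The weaker hypotheses are a by-product. Three observations replace the main parts of [3].

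1. **Bessel's inequality gives the drift.** The crucial drift estimate in [3] (Lemmas 5–7) splits a Gaussian variable, uses explicit Gaussian integrals, and applies a Wasserstein bound to a nearly discontinuous function. It gives an error of order $n^{-1/4}$ in the rescaled drift. Here one line, (9), gives $n^{-1/2}$ in root mean square over the coordinates, uniformly in the state.

2. **The limit equation is globally Lipschitz in $L^2$**, although $\mathcal G$ is discontinuous. Picard iteration therefore gives existence and uniqueness together.

3. **The normalised noise converges whatever the empirical measure does.** It can therefore drive a decoupled comparison system. This removes the four-index moment expansion of [3, Section 4]. It also removes the nonlinear martingale problem and the identification of random limit measures in [3, Section 5].

Several ingredients are borrowed. The Gaussian approximation of $\Delta$ goes back to [7], and the Taylor estimate (8) is also in [3]. Comparison with a decoupled system is the method of Sznitman [8]. Drift–martingale decomposition and continuity of the solution map for additive noise were used for Metropolis chains in [5, 4]. A relative of (9), using Cauchy–Schwarz for a different algorithm with trace-class noise, appears in [6].

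No result of these papers is used below. Besides elementary probability and stochastic calculus, we need two textbook facts.

- *Burkholder's inequality.* A martingale with $S_0=0$ satisfies $\mathbb E\max_{k\le L}S_k^4\le C\,\mathbb E\big[\big(\sum_{k<L}(S_{k+1}-S_k)^2\big)^2\big]$, with $C$ universal.
- *Kolmogorov's criterion.* Continuous processes with tight initial laws and a common bound $\mathbb E|W_t-W_s|^4\le C|t-s|^2$ are tight in $C[0,T]$.

**Conventions.** It suffices to work on $[0,T]$ for an arbitrary integer $T\ge1$. Put $K=\sup|V''|$. Constants $C$ depend only on $l$, $V$, $T$ and $\sup_n\mathbb E[V'(X_0^1)^2]$. By Fatou's lemma, $\int(V')^2\,dm<\infty$.

## 2. The coefficients

For $\theta=(r,b)\in\Theta:=[0,\infty)\times[-K,K]$, write
$$
\sigma(\theta)=\Gamma^{1/2}(r^2,b),\qquad g(\theta)=\mathcal G(r^2,b),\qquad H_\theta=lrN+l^2b/2,
$$
where $N$ is standard normal. Completing the square when $r>0$, and reading the definitions when $r=0$, gives
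$$
g(\theta)=l^2\,\mathbb E[e^{-H_\theta}1_{H_\theta>0}],\qquad \sigma(\theta)^2=l^2\,\mathbb E f(H_\theta).\tag{2}
$$

The function $f$ is $1$-Lipschitz, with $f'(h)=-e^{-h}1_{h>0}$ for $h\ne0$. Let $G$ be a standard Gaussian vector and let $v$ have Euclidean length $r$. Gaussian integration by parts gives
$$
l\,\mathbb E\big[G^i f(l\,v\cdot G+l^2b/2)\big]=-v^i\,g(r,b).\tag{3}
$$
When $v=0$, both sides vanish.

Let $x$ be a real random variable on any probability space, with $V'(x)\in L^2$. Writing $\|\cdot\|$ for the $L^2$ norm, define
$$
\theta(x)=\big(\|V'(x)\|,\ \mathbb EV''(x)\big)\in\Theta .
$$
Since $V'$ and $V''$ are Lipschitz, two such variables on the same space satisfy
$$
|\theta(x)-\theta(z)|\le C\|x-z\|.\tag{4}
$$

**Lemma 1.** *On $\Theta$ we have $1/C\le\sigma\le l$, $\ 0\le g\le l^2$ and $rg\le l$, and $\sigma$ is Lipschitz. For $x,z$ as above and any $\vartheta\in\Theta$,*
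$$
|\sigma(\theta(x))-\sigma(\vartheta)|+\|g(\theta(x))V'(x)-g(\vartheta)V'(z)\|\le C\big(\|x-z\|+|\theta(z)-\vartheta|\big).\tag{5}
$$

*Proof.* By (3) in dimension one, $rg(\theta)=-l\,\mathbb E[Nf(H_\theta)]$. This and (2) give the bounds on $g$ and $rg$, and $\sigma\le l$. Restricting to $\{N\le0\}$ in (2) gives $\sigma^2\ge\frac12l^2e^{-l^2K/2}$.

Since $\|f(H_\theta)-f(H_\vartheta)\|\le C|\theta-\vartheta|$, the functions $\sigma^2$ and $rg$ are Lipschitz. So is $\sigma$, because it is bounded below. For $\theta=(r,b)$ and $\vartheta=(r',b')$,
$$
r|g(\theta)-g(\vartheta)|\le|rg(\theta)-r'g(\vartheta)|+l^2|r-r'|\le C|\theta-\vartheta|.
$$
Take $\theta=\theta(x)$, so that $r=\|V'(x)\|$. The left side of (5) is then at most $C|\theta(x)-\vartheta|+l^2K\|x-z\|$. Now apply (4). ∎

## 3. The limit equation: proof of (a)

Work on any filtered probability space carrying $\xi$ and $B$. Let $\mathcal S$ be the set of continuous adapted processes $x$ with $\mathbb E\sup_{t\le T}|x_t-\xi|^2<\infty$. It is complete for the distance $(\mathbb E\sup_{t\le T}|x_t-z_t|^2)^{1/2}$. For $x\in\mathcal S$ we have $V'(x_t)\in L^2$.

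For any continuous adapted $x$, let $\Lambda x$ be the right side of (1) with $x$ in place of $\bar X$. Its diffusion coefficient is at most $l$, and its drift has $L^2$ norm at most $l$. This follows from Lemma 1 when $a_s<\infty$, and from the definitions when $a_s=\infty$. Thus $\Lambda x\in\mathcal S$. In particular, every solution lies in $\mathcal S$.

For $x,z\in\mathcal S$, Doob's inequality and (5) with $\vartheta=\theta(z_s)$ give
$$
\mathbb E\sup_{s\le t}|(\Lambda x)_s-(\Lambda z)_s|^2\le C\int_0^t\mathbb E|x_s-z_s|^2\,ds .
$$
Hence some power of $\Lambda$ is a contraction, and $\Lambda$ has exactly one fixed point $\bar X$. It is the limit of the iterates $\Lambda^k\xi$ of the constant process $\xi$. By induction, each iterate is adapted to $(\xi,B)$, and its joint law with $(\xi,B)$ does not depend on the underlying space. So $\bar X$ is a strong solution and its law is unique. ∎

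Define the deterministic functions
$$
\bar\theta_t=\theta(\bar X_t),\qquad\bar\sigma_t=\sigma(\bar\theta_t),\qquad\bar g_t=g(\bar\theta_t).
$$
The bounds on the coefficients give $\mathbb E|\bar X_t-\bar X_s|^2\le C|t-s|$. Hence, by (4),
$$
|\bar\theta_t-\bar\theta_s|^2+|\bar\sigma_t-\bar\sigma_s|^2\le C|t-s|.\tag{6}
$$

## 4. One step of the chain

View $x\in\mathbb R^n$ as a random variable on $\{1,\dots,n\}$ with the uniform measure. The norm and parameter of Section 2 become
$$
\|x\|_n^2=\frac1n\sum_i(x^i)^2,\qquad \theta_n(x)=\Big(\|V'(x)\|_n,\ \frac1n\sum_iV''(x^i)\Big),
$$
where $V'$ acts coordinatewise. Inequalities (4) and (5) apply with the same constants. Write $\sigma_n=\sigma\circ\theta_n$ and $g_n=g\circ\theta_n$.

Given $X_k=x$, let $p(x)$ be the acceptance probability. Let $d(x)/n$ and $c(x)/n$ be the mean vector and covariance matrix of $X_{k+1}-X_k$.

**Lemma 2.** *For all $n$ and all $x\in\mathbb R^n$,*
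$$
\begin{gathered}
|l^2p(x)-\sigma_n(x)^2|^2\le\frac Cn,\qquad \|d(x)+g_n(x)V'(x)\|_n^2\le\frac Cn,\\
\sum_{i,j}\big(c^{ij}(x)-\sigma_n(x)^2\delta_{ij}\big)^2\le C .
\end{gathered}\tag{7}
$$

*Proof.* Let $G$ be standard Gaussian in $\mathbb R^n$. Put $\Delta=\Delta(x,G)$ and
$$
H=\frac l{\sqrt n}\sum_iV'(x^i)G^i+\frac{l^2}{2n}\sum_iV''(x^i).
$$
Then $H$ has the law of $H_{\theta_n(x)}$. By Taylor's formula,
$$
\Delta-H=\frac{l^2}{2n}\sum_iV''(x^i)\big((G^i)^2-1\big)+R,\qquad|R|\le Cn^{-3/2}\sum_i|G^i|^3 .
$$
The first sum has independent centred terms, and $\mathbb ER^2\le C/n$. Therefore
$$
\mathbb E|f(\Delta)-f(H)|^2\le\mathbb E|\Delta-H|^2\le C/n .\tag{8}
$$
Since $p(x)=\mathbb Ef(\Delta)$, the first bound follows from (2).

Put $q^i=\mathbb E[G^if(\Delta)]$, so that $d^i(x)=l\sqrt n\,q^i$. Apply (3) with $v=V'(x)/\sqrt n$, and then Bessel's inequality for the orthonormal family $(G^i)$:
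$$
\|d(x)+g_n(x)V'(x)\|_n^2=l^2\sum_i\Big(\mathbb E\big[G^i(f(\Delta)-f(H))\big]\Big)^2\le l^2\,\mathbb E|f(\Delta)-f(H)|^2 .\tag{9}
$$
With (8), this is the second bound.

Finally, put $s^{ij}=\mathbb E[(G^iG^j-\delta_{ij})f(\Delta)]$. Then
$$
c^{ij}(x)-\sigma_n(x)^2\delta_{ij}=l^2s^{ij}-l^2q^iq^j+\big(l^2p(x)-\sigma_n(x)^2\big)\delta_{ij}.
$$
The variables $G^iG^j$ for $i<j$, together with the $((G^i)^2-1)/\sqrt2$, are also orthonormal. Since $0\le f\le1$, Bessel's inequality gives $\sum_{i,j}(s^{ij})^2\le2$ and $\sum_i(q^i)^2\le1$. These estimates and the first bound give the third. ∎

## 5. The normalised noise

Define the martingale differences
$$
D_k=X_{k+1}-X_k-\frac{d(X_k)}n,\qquad \eta_k=\frac{\bar\sigma_{k/n}}{\sigma_n(X_k)}\,D_k\qquad(0\le k<nT).
$$
Set $W_0=X_0$ and $W_{(k+1)/n}=W_{k/n}+\eta_k$, and interpolate linearly. All our constructions commute with permutations of the coordinates, so they preserve joint exchangeability.

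**Lemma 3.** *The processes $(W^1,\dots,W^n)$ are $Q$-chaotic on $C[0,T]$, where $Q$ is the law of $\xi+\int_0^\cdot\bar\sigma_s\,dB_s$.*

*Proof. Tightness.* The ratio $\bar\sigma_{k/n}/\sigma_n(X_k)$ is bounded and $|d^i|\le l\sqrt n$. Hence
$$
|\eta_k^i|\le C(1+|G_{k+1}^i|)/\sqrt n.\tag{10}
$$
Burkholder's inequality and Cauchy–Schwarz then give
$$
\mathbb E\sup_{s\le\tau\le t}|W_\tau^i-W_s^i|^4\le C(t-s)^2\tag{11}
$$
when $s$ and $t$ are grid points. If $s$ and $t$ lie in one grid cell, the left side is at most $Cn^2(t-s)^4\le C(t-s)^2$. Cutting $[s,t]$ into at most three pieces gives (11) in general. By Kolmogorov's criterion, $(W^1,\dots,W^J)$ is tight for each fixed $J$.

*Covariances.* By the third bound in (7), the $n^2$ variables
$$
n\,\mathbb E[\eta_k^i\eta_k^j\mid\mathcal F_k]-\bar\sigma_{k/n}^2\delta_{ij}
$$
have sum of squares at most $C$. By exchangeability, the $n$ diagonal ones share one law, and the $n(n-1)$ others share another. So each has second moment at most $C/n$, and
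$$
\mathbb E\,\Big|\mathbb E[\eta_k^i\eta_k^j\mid\mathcal F_k]-\tfrac1n\bar\sigma_{k/n}^2\delta_{ij}\Big|\le Cn^{-3/2}.\tag{12}
$$

*Finite-dimensional laws.* Fix $\mu\in\mathbb R^J$ and a step function $\lambda:[0,T]\to\mathbb R^J$. Dot products below use the first $J$ coordinates, and implied constants may depend on $J$ and $\lambda$. Put
$$
S_k=\mu\cdot W_0+\sum_{k'<k}\lambda_{k'/n}\cdot\eta_{k'},\qquad \rho_k=\exp\Big(-\frac{|\lambda_{k/n}|^2\bar\sigma_{k/n}^2}{2n}\Big).
$$
Expand $e^{\mathrm i\lambda_{k/n}\cdot\eta_k}$ to second order and condition on $\mathcal F_k$. The linear term vanishes, (12) controls the quadratic term, and (10) controls the remainder. Thus, uniformly in $k$,
$$
\big|\mathbb Ee^{\mathrm iS_{k+1}}-\rho_k\,\mathbb Ee^{\mathrm iS_k}\big|\le\mathbb E\,\big|\mathbb E[e^{\mathrm i\lambda_{k/n}\cdot\eta_k}\mid\mathcal F_k]-\rho_k\big|=O(n^{-3/2}).
$$
Iterate, using $\rho_k\le1$. Since $W_0$ is $m$-chaotic and $\bar\sigma$ is continuous,
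$$
\mathbb Ee^{\mathrm iS_{nT}}=\mathbb Ee^{\mathrm i\mu\cdot W_0}\prod_{k<nT}\rho_k+O(n^{-1/2})\ \longrightarrow\ \Big(\prod_{j\le J}\mathbb Ee^{\mathrm i\mu^j\xi}\Big)\exp\Big(-\frac12\int_0^T|\lambda_t|^2\bar\sigma_t^2\,dt\Big).
$$

The variables $S_{nT}$ and $\mu\cdot W_0+\int_0^T\lambda_t\cdot dW_t$ differ only through the boundedly many cells that contain a jump of $\lambda$. Their difference is therefore $O(n^{-1/2})$ in $L^1$. Every finite linear combination of the values $W_t^j$, $j\le J$, has the latter form. The limit above is the corresponding characteristic function under $Q^{\otimes J}$. ∎

## 6. Comparison with a decoupled system

For $w\in C[0,T]$, let $z=\Psi(w)$ be the solution of
$$
z_t=w_t-\int_0^t\bar g_sV'(z_s)\,ds .
$$
It exists and is unique because $\bar g$ is bounded and measurable and $V'$ is Lipschitz. Gronwall's lemma shows that $\Psi$ is Lipschitz for the supremum norm. Together with $|V'(z_t)|\le|V'(w_0)|+K|z_t-w_0|$, it also gives
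$$
\sup_{t\le T}\big(|z_t-w_0|+|V'(z_t)|\big)\le C\Big(|V'(w_0)|+\sup_{t\le T}|w_t-w_0|\Big).\tag{13}
$$

Define $Z^i=\Psi(W^i)$. Equation (1) says that $\bar X=\Psi(\xi+\int_0^\cdot\bar\sigma_s\,dB_s)$. By Lemma 3 and the continuous mapping theorem,
$$
(Z^1,\dots,Z^n)\ \text{ is $P$-chaotic on }[0,T].\tag{14}
$$

**Lemma 4.** $\ \varepsilon_n:=\sup_{t\le T}\mathbb E|\theta_n(Z_t)-\bar\theta_t|^2\to0$.

*Proof.* Fix $t$. For bounded continuous $\varphi$, expanding the square and using exchangeability and (14) for two coordinates gives
$$
\frac1n\sum_i\varphi(Z_t^i)\to\mathbb E\varphi(\bar X_t)\quad\text{in }L^2 .
$$
This applies to $\varphi=V''$ and to the truncations $\varphi=\min((V')^2,L)$.

By (11), (13) and the hypothesis on $X_0$, the variables $V'(Z_t^1)^2$ are uniformly integrable. Letting $L\to\infty$ therefore gives $\|V'(Z_t)\|_n^2\to a_t$ in $L^1$. Since $(\sqrt a-\sqrt{a'})^2\le|a-a'|$, we obtain $\mathbb E|\theta_n(Z_t)-\bar\theta_t|^2\to0$.

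By (11) and (13), we also have $\mathbb E\|Z_t-Z_s\|_n^2\le C|t-s|$. By (4) and (6), the functions $t\mapsto(\mathbb E|\theta_n(Z_t)-\bar\theta_t|^2)^{1/2}$ are then equicontinuous. So the convergence is uniform. ∎

### Proof of (b) and (c)

Write $\underline s=\lfloor ns\rfloor/n$ and
$$
u(t)=\mathbb E\sup_{s\le t}|Y_s^1-Z_s^1|^2 .
$$
This is finite by (11) and (13), since $Y_0=Z_0$ and the steps of the chain are square integrable. By exchangeability,
$$
\mathbb E\|Y_{\underline s}-Z_s\|_n^2\le2u(s)+2l^2/n .
$$
Apply (5) with $x=Y_{\underline s}$, $z=Z_s$ and $\vartheta=\bar\theta_s$. This gives
$$
\begin{aligned}
e(s)&:=\mathbb E|\sigma_n(Y_{\underline s})-\bar\sigma_s|^2+\mathbb E\|g_n(Y_{\underline s})V'(Y_{\underline s})-\bar g_sV'(Z_s)\|_n^2\\
&\le C\big(u(s)+\varepsilon_n+1/n\big).
\end{aligned}\tag{15}
$$

Let $M$ be the linear interpolation of the martingale with $M_0=0$ and $M_{(k+1)/n}-M_{k/n}=D_k-\eta_k$. By construction,
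$$
Y_t-Z_t=M_t+\int_0^t\big[d(Y_{\underline s})+\bar g_sV'(Z_s)\big]\,ds .
$$

*The drift.* By exchangeability and the second bound in (7),
$$
\mathbb E|d^1(Y_{\underline s})+\bar g_sV'(Z_s^1)|^2=\mathbb E\|d(Y_{\underline s})+\bar g_sV'(Z_s)\|_n^2\le2e(s)+C/n .
$$

*The martingale.* We have $D_k-\eta_k=(1-\bar\sigma_{k/n}/\sigma_n(X_k))D_k$, where $\sigma_n\ge1/C$ and $\mathbb E[(D_k^1)^2\mid\mathcal F_k]\le l^2/n$. Doob's inequality and (6) give
$$
\mathbb E\sup_{s\le t}|M_s^1|^2\le\frac Cn\sum_{k<\lceil nt\rceil}\mathbb E|\sigma_n(X_k)-\bar\sigma_{k/n}|^2\le C\int_0^te(s)\,ds+\frac Cn .
$$
The last, incomplete cell contributes at most $C/n$ because $\sigma\le l$.

Combining these two estimates with (15) yields
$$
u(t)\le C\int_0^tu(s)\,ds+C\big(\varepsilon_n+1/n\big).
$$
By Gronwall's lemma and Lemma 4,
$$
u(T)\le C\big(\varepsilon_n+1/n\big)\to0 .
$$

By exchangeability, for each fixed $J$ the uniform distance between $(Y^1,\dots,Y^J)$ and $(Z^1,\dots,Z^J)$ on $[0,T]$ tends to zero in probability. Since $T$ is arbitrary, (14) proves (b).

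Finally, $\mathbb P(A_{\lfloor nt\rfloor+1}\mid\mathcal F_{\lfloor nt\rfloor})=p(Y_{\underline t})$ and $\Gamma(a_t,b_t)=\bar\sigma_t^2$. The first bound in (7), together with (15) and $\sigma\le l$, gives
$$
\sup_{t\le T}\mathbb E|l^2p(Y_{\underline t})-\bar\sigma_t^2|^2\le C\big(\varepsilon_n+1/n\big)\to0 .
$$
This proves (c). ∎
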